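\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}

\newcommand*{\id}{\mathrm{id}}
\newcommand*{\Kb}{\mathbb{K}}
\newcommand*{\un}{\mathbf{1}}
\newcommand*{\code}{\operatorname{code}}
\newcommand*{\Dl}{\Delta^{+}_{\prec}}
\newcommand*{\Dr}{\Delta^{+}_{\succ}}

\begin{document}

\title{Splitting in free probability, one letter at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ebrahimi-Fard and Patras showed that non-crossing partitions generate an unshuffle bialgebra, and that a splitting morphism lifts the relation between free moments and free cumulants from words to this bialgebra. We give a short, self-contained proof. The bar of the double tensor algebra is treated as an idempotent letter, which reduces coassociativity and the three unshuffle axioms to a computation on a single letter. The bialgebra of non-crossing partitions is then a quotient of a double tensor algebra, and the splitting map is induced by a substitution of letters.
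\end{abstract}

\maketitle

\noindent Keywords: free cumulants, non-crossing partitions, half-unshuffles, double tensor algebra.

\section{Introduction}

In Speicher's combinatorial approach to free probability, a moment is a sum of products of free cumulants indexed by non-crossing partitions \cite{NiSp,Speicher}. Ebrahimi-Fard and Patras recast this relation as a fixed point equation $\Phi=e+\kappa\prec\Phi$ for linear forms on the double tensor algebra \cite{EP1}. The operation $\prec$ comes from a decomposition of the coproduct into two halves, obeying the axioms of an unshuffle, or codendriform, bialgebra \cite{Foissy07}.

The main theorem of their subsequent article \cite{EP2} lifts this structure to partitions. It states that the tensor algebra over non-crossing partitions, decorated or not, is an unshuffle bialgebra, and that the splitting map, which sends a word to the sum of its non-crossing partitions, is a morphism of unshuffle bialgebras \cite[Theorems 6--9]{EP2}. The proof expands both iterated coproducts of a partition and matches their terms; the unshuffle axioms call for three more computations of this kind. Ebrahimi-Fard, Foissy, Kock and Patras later gave a conceptual derivation \cite{EFKP}. They construct an operad of insertion into gaps, pass to its incidence bialgebra, describe the coproduct by lower and upper sets of blocks, and equip it with half-coproducts. Their framework also yields a second, interacting coproduct. See \cite{Gilliers} for an operator-valued extension and \cite{Foissy25} for a treatment of the commutative bialgebra by species.

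Our aim is a simpler proof, and it rests on two observations. First, if the bar in $w_1|\cdots|w_k$ is regarded as a letter $p$ with $p^2=p$, then the coproduct of the double tensor algebra is generated by
$$
 p\longmapsto p\otimes p,\qquad a\longmapsto a\otimes p+1\otimes a .
$$
Iterating on $a$ produces three terms, one for each unshuffle axiom. Second, a non-crossing partition can be written as a word in four letters, and sending all other words to zero respects both half-coproducts. The axioms therefore descend to partitions, and so does the functoriality that accounts for the splitting map. We never compute an iterated coproduct of a partition or compare sums over nested subsets, and no operad is needed.

The ingredients have precedents. Adjoining a group-like projection to a bialgebra is the device by which Lenczewski \cite{Len} and Franz \cite{Franz} reduce Boolean and monotone independence to tensor independence, and the displayed coproduct is the one of the monotone case. The link between the double tensor algebra and monotone convolution is also known \cite{CEP}. The four-letter code is classical \cite{Flajolet}, and Lemma~\ref{lem:glue} below is the elementary fact behind the gap insertion of \cite{EP2,EFKP}. Closest to our second observation is the work of Turaev \cite{Turaev}. He attached a coproduct on phrases to every set of words stable under insertion and deletion of its own members, and proved coassociativity by a bijection between pairs of cuts. For the set of all words it is the coproduct of \cite{EP1} with the factors exchanged. What we contribute is the use of the idempotent to obtain the unshuffle axioms, and the deduction of the whole theorem from them through one quotient map. We have not met this argument in the literature.

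\medskip

Section~\ref{sect:NC} contains the two facts on partitions that we need, and Section~\ref{sect:shuffles} treats the double tensor algebra. The main theorem is proved in Section~\ref{sect:bialg} and at the start of Section~\ref{sect:split} (Theorems~\ref{thm:NC} and~\ref{thm:Sp}). The rest of that section derives its consequences for characters and free cumulants \cite[Theorem 13, Proposition 14]{EP2}. None of the results of the papers just discussed is assumed.

\medskip

Throughout, $\Kb$ is a field of any characteristic, and $A$ and $V$ are $\Kb$-vector spaces. A product on $A$ matters only when moments are mentioned.

\section{Non-crossing partitions and free cumulants}
\label{sect:NC}

Let $E$ be a finite set of integers. Two distinct blocks of a partition of $E$ \emph{cross} if there are $i<j<k<l$ with $i,k$ in one of them and $j,l$ in the other. We write $NC(E)$ for the set of partitions of $E$ in which no two blocks cross, and $NC_n$ when $E=[n]=\{1,\dots,n\}$. The empty set has one partition, the empty one. The increasing bijection from $E$ to $[\,|E|\,]$ transports partitions, and is denoted $st$.

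For a word $a_1\cdots a_n$ and $E\subseteq[n]$, let $a_E$ be the subword with indices in $E$. If $A$ is an algebra with a linear form $\phi$, the \emph{free cumulants} are the values of the linear form $R$ on non-empty words determined recursively by
\begin{equation}\label{eq:mc}
 \phi(a_1\cdot_A\ldots\cdot_A a_n)=\sum_{L\in NC_n}\ \prod_{B\in L}R(a_B).
\end{equation}

A block $C$ is \emph{nested} in a block $B$ if $\min B<c<\max B$ for all $c\in C$. Following \cite{EP2}, a set $Q$ of blocks of $L\in NC_n$ is \emph{admissible} if no block of $Q$ is nested in a block of $L\setminus Q$. We then call the union $S$ of the blocks of $Q$ a \emph{cut} of $L$. Both $\emptyset$ and $[n]$ are cuts. The \emph{gaps} of any subset $S\subseteq[n]$ are the maximal non-empty intervals $J_1,\dots,J_k$ of $[n]\setminus S$, listed from left to right.

\begin{lem}\label{lem:glue}
Let $S\subseteq[n]$ have gaps $J_1,\dots,J_k$. The partitions $L\in NC_n$ of which $S$ is a cut are exactly the unions $Q\cup P_1\cup\dots\cup P_k$ with $Q\in NC(S)$ and $P_i\in NC(J_i)$.
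\end{lem}

In such a union, every integer lying between two points of a block $B\in P_i$ belongs to $J_i$. So no block outside $P_i$ crosses $B$ or is nested in it. Hence the union is non-crossing and $Q$ is admissible.

Conversely, let $Q\subseteq L$ be admissible with union $S$. If a block $B\notin Q$ met two gaps, some block $C\in Q$ would have a point between $\min B$ and $\max B$. As $C$ does not cross $B$, it would be nested in $B$, which is excluded. Each gap is thus a union of blocks, and $L$ has the required form. \qed

\medskip

Consider now the alphabet $X=\{\mathsf s,\mathsf o,\mathsf m,\mathsf c\}$. Mark a point of $L\in NC(E)$ with $\mathsf s$ if its block is a singleton. Otherwise mark it with $\mathsf o$, $\mathsf m$ or $\mathsf c$ according as it is the first, an intermediate or the last point of its block. Reading the marks from left to right gives a word $\code(L)$, and words of this form are called \emph{codes}. For instance,
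$$
 \code\big(\{\{1,3,6\},\{2\},\{4,5\}\}\big)=\mathsf{osmocc}.
$$
The code is unchanged by $st$. Since the mark of a point depends only on its own block,
\begin{equation}\label{eq:restrict}
 \code(L|_E)=\code(L)_E\qquad\text{if $E$ is a union of blocks of $L\in NC_n$.}
\end{equation}

\begin{lem}\label{lem:code}
A partition $L\in NC_n$ is determined by its code.
\end{lem}

Let $n>0$, let $i$ be the last position marked $\mathsf s$ or $\mathsf o$, and let $B$ be the block starting at $i$. Every other block starts before $i$, so it would cross $B$ if it had a point between $i$ and $\max B$. Therefore $B$ is the interval from $i$ to the first position $j\ge i$ marked $\mathsf s$ or $\mathsf c$. Erasing this interval leaves the code of $L\setminus\{B\}$, and we conclude by induction. \qed

\section{Shuffles and the idempotent bar}
\label{sect:shuffles}

\begin{defn}
Let $H=\Kb\un\oplus H_+$ be a bialgebra with coproduct $\Delta$ and counit $e$, where $H_+=\ker e$. Suppose that $\Delta=\Dl+\Dr$ on $H_+$, and that
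$$
 \Delta_\prec(x):=\Dl(x)-x\otimes\un,\qquad \Delta_\succ(x):=\Dr(x)-\un\otimes x
$$
lie in $H_+\otimes H_+$. Put $\bar\Delta=\Delta_\prec+\Delta_\succ$. Then $H$ is an unshuffle bialgebra if
\begin{equation}\label{eq:axioms}
\begin{aligned}
 (\Delta_\prec\otimes\id)\Delta_\prec&=(\id\otimes\bar\Delta)\Delta_\prec,\\
 (\Delta_\succ\otimes\id)\Delta_\prec&=(\id\otimes\Delta_\prec)\Delta_\succ,\\
 (\bar\Delta\otimes\id)\Delta_\succ&=(\id\otimes\Delta_\succ)\Delta_\succ,
\end{aligned}
\end{equation}
and if, for $x\in H_+$ and $y\in H$,
\begin{equation}\label{eq:compat}
 \Dl(xy)=\Dl(x)\Delta(y),\qquad \Dr(xy)=\Dr(x)\Delta(y).
\end{equation}
A morphism of unshuffle bialgebras is a bialgebra morphism commuting with $\Dl$ and $\Dr$.
\end{defn}

Write $T(V)=\bigoplus_{n>0}V^{\otimes n}$ and $\overline T(V)=\Kb\un\oplus T(V)$. The \emph{double tensor algebra} is $H(V):=\overline T(T(V))$. It is the free algebra on $T(V)$, its product is written with a bar, and it is graded by the number of letters. On a word, set
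\begin{equation}\label{eq:words}
 \Delta(a_1\cdots a_n)=\sum_{S\subseteq[n]}a_S\otimes a_{J_1}|\cdots|a_{J_k},
\end{equation}
where $J_1,\dots,J_k$ are the gaps of $S$, and empty words and products stand for $\un$. The terms with $1\in S$ form $\Dl$, and those with $1\notin S$ form $\Dr$. We extend $\Delta$ multiplicatively, and its two halves by \eqref{eq:compat}. The counit $e$ is the projection onto degree zero. The following result is from \cite{EP1}.

\begin{thm}\label{thm:words}
$H(V)$ is an unshuffle bialgebra. Every linear map $\sigma:V\to W$, applied letter by letter, induces a morphism $H(\sigma):H(V)\to H(W)$ of unshuffle bialgebras.
\end{thm}

The second assertion is clear from \eqref{eq:words}. For the first, let $F$ be the algebra with unit $1$ obtained from the tensor algebra of $V$ by freely adjoining an element $p$ with $p^2=p$. Given a basis of $V$, a basis of $F$ consists of the words in these vectors and $p$ with no two adjacent $p$'s. Hence
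$$
 \un\longmapsto p,\qquad w_1|\cdots|w_k\longmapsto p\,w_1\,p\cdots p\,w_k\,p
$$
identifies $H:=H(V)$ with the algebra $pFp$, whose unit is $p$.

As $p\otimes p$ is idempotent, there is an algebra morphism $\delta:F\to F\otimes F$ with
$$
 \delta(p)=p\otimes p,\qquad \delta(a)=a\otimes p+1\otimes a\quad(a\in V).
$$
The algebra morphisms $(\delta\otimes\id)\delta$ and $(\id\otimes\delta)\delta$ both send $p$ to $p\otimes p\otimes p$, and both send $a$ to
$$
 a\otimes p\otimes p+1\otimes a\otimes p+1\otimes1\otimes a .
$$
They are therefore equal, and we call them $\delta^{(2)}$. The algebra morphism $p\mapsto1$, $a\mapsto0$ is a counit on generators, hence on $F$, and it restricts to $e$.

Now expand $\delta(p\,a_1\cdots a_n\,p)$, and let $S$ be the set of indices $i$ for which the summand $a_i\otimes p$ is chosen. The left factor is $p\,a_S\,p$. The right factor is $p\,a_1\cdots a_n\,p$ with every letter indexed by $S$ replaced by $p$. Because $p^2=p$, it equals $a_{J_1}|\cdots|a_{J_k}$. So $\delta$ restricts to $\Delta$ on $pFp$, and $H$ is a bialgebra.

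The ideal $H_+$ is spanned by the elements $x=pay$ with $a\in V$ and $y\in Fp$. The two half-coproducts record the summand chosen for the first letter $a$, that is,
$$
 \Dl(pay)=(pa\otimes p)\,\delta(y),\qquad \Dr(pay)=(p\otimes pa)\,\delta(y).
$$
Since $\delta(y)\in Fp\otimes Fp$, we can apply these formulas a second time:
\begin{alignat*}{2}
 (\Dl\otimes\id)\Dl(x)&=(pa\otimes p\otimes p)\,\delta^{(2)}(y)&&=(\id\otimes\Delta)\Dl(x),\\
 (\Dr\otimes\id)\Dl(x)&=(p\otimes pa\otimes p)\,\delta^{(2)}(y)&&=(\id\otimes\Dl)\Dr(x),\\
 (\Delta\otimes\id)\Dr(x)&=(p\otimes p\otimes pa)\,\delta^{(2)}(y)&&=(\id\otimes\Dr)\Dr(x).
\end{alignat*}
Let $\pi:H\to H_+$ be the projection that kills $\un$. By \eqref{eq:words} and \eqref{eq:compat}, the only term of $\Dl(x)$ with a factor $\un$ is $x\otimes\un$, and the only such term of $\Dr(x)$ is $\un\otimes x$. Thus composition with $\pi\otimes\pi$ turns $\Dl$, $\Dr$, $\Delta$ into $\Delta_\prec$, $\Delta_\succ$, $\bar\Delta\pi$. Applying $\pi\otimes\pi\otimes\pi$ to the three identities gives \eqref{eq:axioms}, while \eqref{eq:compat} holds by construction. \qed

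\section{Non-crossing partitions as a quotient}
\label{sect:bialg}

The space of decorated non-crossing partitions and the free algebra over it are
$$
 \mathcal{NC}(A):=\bigoplus_{n>0}\Kb NC_n\otimes A^{\otimes n},\qquad N(A):=\overline T(\mathcal{NC}(A)).
$$
The $n$th summand has degree $n$, and products are again written with bars. Undecorated partitions are the case $A=\Kb$.

For $z=L\otimes a_1\cdots a_n$ and a union $E$ of blocks of $L$, put $z_E:=st(L|_E)\otimes a_E$, with $z_\emptyset:=\un$. The coproduct of \cite{EP2} is
\begin{equation}\label{eq:partitions}
 \Delta(z)=\sum_{S\text{ cut of }L}z_S\otimes z_{J_1}|\cdots|z_{J_k},
\end{equation}
where the gaps $J_i$ of $S$ are unions of blocks by Lemma~\ref{lem:glue}. As for words, $\Dl$ collects the terms with $1\in S$ and $\Dr$ the others. The extension to products and the counit are also defined as for words.

\begin{thm}\label{thm:NC}
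$N(A)$ is a connected graded Hopf algebra and an unshuffle bialgebra. If $A\ne0$, it is neither commutative nor cocommutative.
\end{thm}

Take $V=A\otimes\Kb X$, and abbreviate $a\otimes x$ to $a^x$. By Lemma~\ref{lem:code}, we may define an algebra morphism $q:H(V)\to N(A)$ by
$$
 q(a_1^{x_1}\cdots a_n^{x_n})=
 \begin{cases}
  L\otimes a_1\cdots a_n&\text{if $x_1\cdots x_n=\code(L)$ with $L\in NC_n$},\\
  0&\text{if $x_1\cdots x_n$ is not a code}.
 \end{cases}
$$
It is surjective and preserves degrees. We claim that
\begin{equation}\label{eq:q}
 (q\otimes q)\circ D=D\circ q\qquad\text{for }D=\Delta,\ \Dl,\ \Dr .
\end{equation}
The rules for products are the same in both algebras, so it suffices to test \eqref{eq:q} on a word $w=a_1^{x_1}\cdots a_n^{x_n}$. Write $x=x_1\cdots x_n$. The term of $\Delta(w)$ indexed by $S$ is sent to
$$
 q(w_S)\otimes q(w_{J_1})|\cdots|q(w_{J_k}).
$$
This vanishes unless $x_S,x_{J_1},\dots,x_{J_k}$ are all codes. By Lemma~\ref{lem:glue} and \eqref{eq:restrict}, they are all codes exactly when $x$ is the code of a partition $L$ having $S$ as a cut. In that case they are the codes of $L|_S,L|_{J_1},\dots,L|_{J_k}$, and we obtain the term indexed by $S$ in \eqref{eq:partitions} for $z=q(w)$. Summing over all $S$, over those containing $1$, or over the others proves \eqref{eq:q}.

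As $q$ is onto, coassociativity, the counit identities and \eqref{eq:axioms} pass from $H(V)$ to $N(A)$. So $N(A)$ is an unshuffle bialgebra and $q$ is a morphism. Like every connected graded bialgebra, $N(A)$ has an antipode.

Finally, let $0\ne a\in A$. The algebra $N(A)$ is free on a space of dimension greater than one, hence noncommutative. The reduced coproduct of $\{\{1,3\},\{2\}\}\otimes aaa$ is $(\{\{1,2\}\}\otimes aa)\otimes(\{\{1\}\}\otimes a)$, which is not symmetric. \qed

\section{Splitting as a substitution of letters}
\label{sect:split}

\begin{defn}
The splitting map is the algebra morphism $Sp:H(A)\to N(A)$ given on words by
$$
 Sp(a_1\cdots a_n)=\sum_{L\in NC_n}L\otimes a_1\cdots a_n .
$$
\end{defn}

\begin{thm}\label{thm:Sp}
$Sp$ is a morphism of unshuffle bialgebras.
\end{thm}

Let $\sigma(a)=a^{\mathsf s}+a^{\mathsf o}+a^{\mathsf m}+a^{\mathsf c}$. Then $H(\sigma)$ sends a word to the sum of all its markings by letters of $X$, and $q$ retains one marking for each non-crossing partition. Hence $Sp=q\circ H(\sigma)$ is a composite of two morphisms. \qed

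\medskip

This completes the proof of the main theorem. We turn to its consequences for linear forms. Let $H$ be $H(A)$ or $N(A)$. For forms $f,g$ vanishing on $\un$, define $f\prec g=(f\otimes g)\Delta_\prec$ and $f\succ g=(f\otimes g)\Delta_\succ$ on $H_+$, and extend them by zero on $\un$. The transposes of \eqref{eq:axioms} are the axioms of a shuffle algebra. The counit is adjoined through the rules $f\prec e=f=e\succ f$ and $e\prec f=0=f\succ e$.

A \emph{character} is a unital multiplicative form on $H$. An \emph{infinitesimal character} is a form vanishing on $\un$ and on all products of two elements of $H_+$. By Theorem~\ref{thm:Sp}, the transpose $Sp^*$ is a morphism of unital shuffle algebras, and it preserves both kinds of characters.

\begin{thm}\label{thm:char}
The equation $\Phi=e+\kappa\prec\Phi$ defines a bijection between infinitesimal characters $\kappa$ and characters $\Phi$ of $H$. Explicitly,
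$$
 \Phi=\exp^\prec(\kappa):=\sum_{n\ge0}\kappa^{\prec n},\qquad \kappa^{\prec0}=e,\quad \kappa^{\prec(n+1)}=\kappa\prec\kappa^{\prec n}.
$$
This bijection commutes with $Sp^*$.
\end{thm}

For any form $\kappa$ with $\kappa(\un)=0$, the equation says that $\Phi(\un)=1$ and
$$
 \Phi(x)=(\kappa\otimes\Phi)\Dl(x)=\kappa(x)+(\kappa\otimes\Phi)\Delta_\prec(x)\qquad(x\in H_+).
$$
The last term involves only degrees smaller than that of $x$, so each of $\kappa$ and $\Phi$ determines the other. The series $\exp^\prec(\kappa)$ is finite in each degree and solves the equation.

Suppose that, in total degrees less than $n$, the form $\kappa$ vanishes on products of two elements of $H_+$ and $\Phi$ is multiplicative. Take homogeneous $x,y\in H_+$ of total degree $n$, and write $\Dl(x)=\sum x'\otimes x''$ and $\Delta(y)=\sum y'\otimes y''$ with homogeneous factors. Every $x'$ has positive degree, so \eqref{eq:compat} gives
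$$
 \Phi(xy)=\sum\kappa(x'y')\,\Phi(x'')\,\Phi(y'')=\Phi(x)\Phi(y)+\kappa(xy).
$$
Indeed, the term $\un\otimes y$ of $\Delta(y)$ contributes $\Phi(x)\Phi(y)$. In the other terms $x'y'$ is a product of two elements of $H_+$, and only $xy$ has degree $n$. By induction on $n$, the form $\Phi$ is a character if and only if $\kappa$ is an infinitesimal character. The last assertion follows by applying $Sp^*$ to the equation. \qed

\medskip

Let $\kappa$ be an infinitesimal character of $H(A)$. Its \emph{standard section} $sd(\kappa)$ is the infinitesimal character of $N(A)$ whose value on $L\otimes a_1\cdots a_n$ is $\kappa(a_1\cdots a_n)$ if $L$ has one block, and zero otherwise.

\begin{prop}\label{prop:mc}
Let $\Phi=e+\kappa\prec\Phi$ and $\Psi=e+sd(\kappa)\prec\Psi$. Then $\Phi=\Psi\circ Sp$, and
$$
 \Psi(L\otimes a_1\cdots a_n)=\prod_{B\in L}\kappa(a_B),\qquad
 \Phi(a_1\cdots a_n)=\sum_{L\in NC_n}\ \prod_{B\in L}\kappa(a_B).
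$$
In particular, if $A$ is an algebra and $\Phi$ is the character with $\Phi(a_1\cdots a_n)=\phi(a_1\cdot_A\ldots\cdot_A a_n)$, then the values of $\kappa$ on words are the free cumulants.
\end{prop}

Let $z=L\otimes a_1\cdots a_n$. The block $B_1$ containing $1$ is nested in no block, so it is a cut. It gives the only term of $\Dl(z)$ whose left factor has a single block. Since $\Psi$ is a character,
$$
 \Psi(z)=\kappa(a_{B_1})\,\Psi(z_{J_1})\cdots\Psi(z_{J_k}),
$$
where the $J_i$ are the gaps of $B_1$. The formula for $\Psi$ follows by induction on $n$. Finally $Sp^*(sd(\kappa))=\kappa$, so Theorem~\ref{thm:char} gives $Sp^*(\Psi)=\Phi$. This is the formula for $\Phi$, and comparison with \eqref{eq:mc} identifies $\kappa$ with $R$. \qed

\end{document}
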